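\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title{On the fifth canonical map of Gorenstein minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
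\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be the canonical model of a Gorenstein minimal 3-fold of general type. We prove that, for every $m\geq 5$, the $m$-canonical map is injective on all of $X$, singular points included, and embeds the smooth locus of $X$. The number $5$ is optimal. When $K_X^3>432$, we show that base points of $|3K_X|$ and pairs of points identified by $|4K_X|$ occur only on surfaces of canonical degree one.
\end{abstract}
\maketitle

\section{\bf Introduction}

Bombieri's theorem \cite{Bom} says more than that the 5-canonical map of a minimal surface of general type is birational. This map is a morphism, it contracts the curves of canonical degree zero, it makes no other identification, and it is an embedding away from those curves. In dimension three the birationality of the pluricanonical maps $\varphi_m$ has been studied intensively, but much less is known about their behavior at special points. We study this problem for minimal 3-folds with Cartier canonical divisor.

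Let us recall some known results on 3-folds of general type.
\begin{itemize}
\item[$\diamond$] The map $\varphi_m$ is birational for $m\geq 57$ (\cite{C18}), and the volume is at least $\frac1{420}$ (\cite{BDY}).
\item[$\diamond$] For $p_g=1$, Chen, Hu and Penegini \cite{CHP} proved that $\varphi_{17}$ is birational. Yu \cite{Yu} obtained the optimal bound $m\geq 14$ for $p_g>0$.
\item[$\diamond$] For Gorenstein minimal 3-folds, $|mK|$ is base point free for $m\geq 4$ (Lee \cite{Lee1,Lee2}), and $\varphi_m$ is birational for $m\geq 5$ (Chen, Chen and Zhang \cite{CCZ}).
\item[$\diamond$] On a nonsingular 3-fold, $|K+6L|$ separates points for every ample $L$ (Fujita \cite{Fu}). When $K$ is ample, $|6K|$ separates points and $|10K|$ is very ample (\cite{Lee1}).
\end{itemize}

The following examples show what one can hope for.

\begin{exmp}\label{ex}
(1) A general $X_{10}\subset\bP(1,1,1,1,5)$ is nonsingular with $K=\OO(1)$, and $\varphi_4$ has degree $2$.

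(2) Let $F$ be a nonsingular surface with $K_F$ ample, $K_F^2=1$ and $p_g(F)=2$. Let $B$ be a curve of genus at least $2$. On $F\times B$, whose volume can be arbitrarily large, $|3K|$ has base points and $\varphi_4$ has degree $2$.
\end{exmp}

\noindent{\bf Question A.} Which points of a Gorenstein minimal 3-fold of general type are identified by $\varphi_5$, and where is $\varphi_5$ an embedding?
\medskip

A {\it Gorenstein canonical 3-fold} is a normal projective 3-fold with canonical singularities whose canonical divisor is ample and Cartier. These are the canonical models of the 3-folds in Question A. We prove the following.

\begin{thm}\label{main1}
Let $X$ be a Gorenstein canonical 3-fold and let $m\geq 5$. Then
\begin{itemize}
\item[(i)] $\varphi_{m,X}$ is an injective morphism;
\item[(ii)] $\varphi_{m,X}$ maps the smooth locus of $X$ isomorphically onto an open subset of $\varphi_{m,X}(X)$.
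\end{itemize}
The same holds for every line bundle numerically equivalent to $mK_X$.
\end{thm}

\begin{cor}\label{cor}
Let $V$ be a Gorenstein minimal 3-fold of general type and let $m\geq5$. Two distinct points have the same image under $\varphi_{m,V}$ if and only if they lie on a connected curve of canonical degree zero. Away from such curves and from the singular points of $V$, the map $\varphi_{m,V}$ is an embedding.
\end{cor}

By Example \ref{ex} the bound $5$ cannot be lowered. Our second theorem shows that, for large volume, the failure in lower degrees is always caused by surfaces like the fibers in Example \ref{ex}(2).

\begin{thm}\label{main2}
Let $X$ be a Gorenstein canonical 3-fold.
\begin{itemize}
\item[(i)] If $K_X^3>216$, every base point of $|3K_X|$ lies on a surface $S$ with $K_X^2\cdot S=1$.
\item[(ii)] If $K_X^3>432$, any two distinct points with the same image under $\varphi_{4,X}$ lie on a common surface $S$ with $K_X^2\cdot S=1$.
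\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{main1} falls short of the full analogue of Bombieri's theorem: we do not prove that $\varphi_{5,X}$ separates tangent vectors at singular points of $X$. The method also says nothing about the optimal birationality bound for non-Gorenstein 3-folds, which is expected to be $27$.
\end{rem}

The proof uses the reduction from 3-folds to surfaces and curves familiar from \cite{CHP, CCZ}. The difference is that the canonical divisor $D$ must pass through a prescribed point, so it may be reducible, non-reduced and very singular. We filter $\OO_D$ by multiplier ideals, as in the Kawamata--Shokurov method (cf.\ \cite{EL, Ka97}), and study the graded piece which detects the given points. On a curve, adjunction bounds the multiplicity by the canonical degree. On a surface we need a Reider-type theorem with boundary which loses nothing in its constant. One extremal case remains, and there the missing sections come from a curve along which the surface meets the rest of $D$.

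Section 2 constructs $D$ and the filtration. Section 3 proves two vanishing theorems on surfaces. Sections 4 and 5 treat the graded pieces, and Section 6 completes the proofs.

\section{\bf Preliminaries}

\subsection{Convention}
We work over $\mathbb C$. Throughout, $X$ is a Gorenstein canonical 3-fold and $K=K_X$. Curves and surfaces in $X$ are integral. A line bundle $N$ {\it separates} a finite subscheme $Z$ if $H^0(X,N)\to H^0(Z,N|_Z)$ is onto. A {\it test scheme} is a subscheme of length $\ell\in\{1,2\}$ which is either reduced or supported at a smooth point of $X$. Multiplier ideals are denoted by $\cJ(\cdot)$.

\subsection{Known results}\label{known}
By Riemann--Roch and Miyaoka's inequality \cite{Mi}, $K^3$ is even and $\chi(\OO_X)<0$. We use the Kawamata--Viehweg vanishing theorem in its global and relative forms. On a nonsingular projective surface $T$, one has $H^1(T,K_T+\ru{P})=0$ for every nef and big $\bQ$-divisor $P$, with no normal crossing assumption (\cite{Sa}). We also need the following two theorems.

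\begin{thm}[{\cite[Theorem 3.1]{Ka97}}]\label{Kaw}
Let $L$ be an ample Cartier divisor on a normal projective 3-fold $X$ and let $x$ be a smooth point. Assume $L^3>27$, and $L^2\cdot S\geq 9$, $L\cdot C\geq 3$ for all surfaces $S$ and curves $C$ through $x$. Then $|K_X+L|$ is free at $x$.
\end{thm}

\begin{thm}[Bogomolov, see \cite{Re}]\label{Bog}
Let $\cE$ be a rank two bundle with $c_1^2>4c_2$ on a nonsingular projective surface. Then there is an exact sequence
$$0\to\OO(L_1)\to\cE\to I_\Sigma(L_2)\to0,$$
where $\Sigma$ is finite, $(L_1-L_2)^2>0$, and $L_1-L_2$ has positive degree against every ample divisor.
\end{thm}

\subsection{A divisor through every point}

\begin{defn}
An effective Cartier divisor $D$ on $X$ is {\it admissible} if either $D\equiv K$, or $K-D$ is nef and every component of $D$ has multiplicity at least $2$.
\end{defn}

\begin{lem}\label{cover}
Every point $x\in X$ lies on an admissible divisor.
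\end{lem}
\begin{proof}
Let $\pi:Y\to X$ be a resolution. As $X$ has rational singularities, the Albanese map of $Y$ factors through $X$ and $\mathrm{Pic}^0(Y)=\pi^*\mathrm{Pic}^0(X)$.

If $q(X)=0$, then $p_g(X)=1+h^2(\OO_X)-\chi(\OO_X)\geq2$, so a canonical divisor passes through $x$.

Suppose that $Y$ is fibered over a curve $B$ of genus at least $2$. The fibration descends to $f:X\to B$. The bundle $f_*\OO_X(k(K-f^*K_B))$ is nef by \cite{Ka82}, and it generates $\OO_X(k(K-f^*K_B))$ for $k\gg0$. Hence $K-f^*K_B$ is nef, and twice the fiber through $x$ is admissible.

Finally, suppose that $q(X)>0$ and that there is no such fibration. By the Castelnuovo--de Franchis theorem, independent 1-forms on $Y$ have non-zero wedge product. By \cite{GL}, $H^1(Y,\alpha)=0$ for general $\alpha\in\mathrm{Pic}^0(Y)$. So, for general $\alpha$,
$$h^0(\pi^*K+\alpha)=h^0(K_Y+\alpha)\geq-\chi(\OO_X)>0.$$
The effective divisors algebraically equivalent to $\pi^*K$ thus form a projective family with infinitely many members. The union of their supports is closed, hence is $Y$. Each of them is the pullback of a Cartier divisor $D\equiv K$.
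\end{proof}

Theorem \ref{main1} will be deduced from the following statement.

\begin{thm}\label{key}
Let $D$ be admissible and let $Z\subset D$ be a test scheme of length $\ell$. A line bundle $N$ separates $Z$ in each of the following cases:
\begin{itemize}
\item[(1)] $\ell=1$ and $N-4K$ is nef;
\item[(2)] $\ell=2$ and $N\equiv mK$ with $m\geq5$.
\end{itemize}
\end{thm}

\subsection{Set up}\label{setup}
To cover Theorem \ref{main2} as well, we fix slightly more general data:
\begin{itemize}
\item an effective $\bQ$-Cartier $\bQ$-divisor $D$ and a rational number $0<\lambda\leq1$ such that $\lambda K-D$ is nef;
\item a test scheme $Z$ of length $\ell$ with $\cJ(D)\subset I_Z$;
\item an integer $m>\ell+1+\lambda$ and a line bundle $N$ with $N-mK$ nef, which we assume to be base point free if $\ell=2$.
\end{itemize}
For Theorem \ref{key} we take $\lambda=1$, and $m=4$ in case (1). {\it Whenever $Z$ is non-reduced, we assume that we are in the situation of Theorem \ref{key}(2).}

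Take a log resolution $\pi:Y\to X$ of $(X,D)$ which carries a $\pi$-ample exceptional divisor and on which the strict transforms of the components of $D$ are disjoint. Only finitely many curves $C$ are images of exceptional divisors. Choose a rational $0<\eta<1$ such that, for each of them, no integer lies strictly between $(1+\lambda)K\cdot C$ and $(1+\lambda+\eta)K\cdot C$. Choose an exceptional $\bQ$-divisor $F$, with small general positive coefficients along all exceptional divisors, such that $\eta\pi^*K-F$ is ample. For $0\leq t\leq1$ set
$$\Theta_t=t\pi^*D+F,\qquad J_t=\pi_*\OO_Y(K_{Y/X}-\rd{\Theta_t}),$$
and write $J_t^-=J_{t-\epsilon}$ for $0<\epsilon\ll1$. Then $J_0=\OO_X$ and $J_1=\cJ(D)$. By the choice of $F$, each jump of $\rd{\Theta_t}$ is of one of two kinds.
\begin{itemize}
\item An {\it exceptional jump}: exactly one coefficient increases, along an exceptional divisor.
\item A {\it divisorial jump}: only coefficients of strict transforms increase, and $\rd{\Theta_t}=\rd{t\pi^*D}$.
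\end{itemize}
The divisor $\pi^*(N-K)-\Theta_t$ is ample. The vanishing theorem gives $H^1(X,J_t\otimes N)=0$ and
\begin{equation}\label{pieces}
J_t^-/J_t=\bigoplus_EQ_E,\qquad Q_E=\pi_*\OO_E(K_{Y/X}-\rd{\Theta_t}+E),
\end{equation}
where $E$ runs over the prime divisors whose coefficient jumps at $t$. In particular, {\it every section of $Q_E\otimes N$ lifts to a section of $J_t^-\otimes N$.}

Let $c=c(Z)>0$ be the least $t$ with $J_t\subset I_Z$. At this jump, choose a summand $Q=Q_E$ whose image $\cG$ in $\OO_Z$ is non-zero. If
\begin{equation}\label{goal}
H^0(X,Q\otimes N)\longrightarrow\cG\otimes N\quad\text{is surjective},
\end{equation}
then $N$ separates $Z$. Indeed, either $\cG=\OO_Z$, or $\ell=2$ and $\cG$ is the ideal of a point of $Z$, at which $N$ is free. Note that \eqref{goal} is trivial when $\pi(E)$ is a point.

If $Z$ is reduced, then $J_c^-=\OO_X$ along the support of $\cG$. If $Z$ is non-reduced with support $x$, then $\fm_x^2\subset I_Z$, so $J_c^-$ contains a function of order at most one at $x$. Hence one of the following holds:
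\begin{itemize}
\item[($\alpha$)] $J_c^-=(z)$ near $x$, for some $z\in\fm_x\setminus\fm_x^2$;
\item[($\beta$)] the zero locus $V(J_c^-)$ contains no surface through $x$.
\end{itemize}

\section{\bf Some technical theorems}

In this section $T$ is a nonsingular projective surface and $H$ is a nef and big integral divisor on $T$, with $s=H^2$. A curve is called {\it exceptional} if it has $H$-degree zero. The exceptional curves have negative definite intersection matrix. For an effective $\bQ$-divisor $C$ without exceptional components, $C_e$ denotes the exceptional $\bQ$-divisor such that $C+C_e$ is orthogonal to all exceptional curves. It is effective and depends linearly on $C$.

The first theorem belongs to the family of Reider-type results in \cite{EL, KaM, La}. The device of adding curves one at a time goes back to Ramanujam and Miyaoka; see also \cite{En}.

\begin{thm}\label{surf}
Let $a>0$ be rational, and let $A$ be a $\bQ$-divisor orthogonal to all exceptional curves, with $A-aH$ nef. Let $\Lambda$ be the non-exceptional part of $\ru{A}-A$. Let $G$ be an effective exceptional $\bQ$-divisor and put $\delta=-G^2$. Assume
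\begin{equation}\label{cond}
a>\frac{\delta}{4}+\frac1s .
\end{equation}
Then there is an integral divisor
$$M\leq M_0:=\min\{\ru{A},\ \ru{A+\Lambda_e-G}\}$$
such that $\ru{A}-M$ is exceptional and $H^1(T,K_T+M)=0$.
\end{thm}

\begin{proof}
{\bf Step 1.} By \eqref{cond}, $(aH-G)^2=a^2s-\delta>0$, so $aH-G$ is big. Let $aH-G=P+P'$ be its Zariski decomposition, with $P$ nef. We have $(P-P')^2=(P+P')^2>0$ and $(P-P')\cdot P>0$. Hence $(P-P')\cdot H>0$, that is,
\begin{equation}\label{half}
H\cdot P'<\frac{as}{2}.
\end{equation}
Since $A-G-P'=(A-aH)+P$ is nef and big, $H^1(K_T+\ru{A-G-P'})=0$. Choose a maximal integral divisor $M$ with
$$\ru{A-G-P'}\leq M\leq M_0,\qquad H^1(K_T+M)=0.$$
Then
\begin{equation}\label{neg}
M\cdot\Gamma\leq0\quad\text{for every component $\Gamma$ of $M_0-M$}.
\end{equation}
Otherwise $H^1(\Gamma,\omega_\Gamma(M))=0$, and we could replace $M$ by $M+\Gamma$.

Suppose that $M_0-M$ has non-exceptional components $C_1,\dots,C_r$. Let $\theta_i>0$ be the coefficient of $C_i$ in $A-M$. Put
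$$C=\sum\theta_iC_i,\qquad \theta=\min\{1,\max_i\theta_i\},\qquad d=H\cdot C.$$
We have $C\leq P'$, so $\theta\leq d<as/2$ by \eqref{half}. The coefficient of $C_i$ in $\Lambda+C$ is a positive integer. Therefore $C\leq\theta(\Lambda+C)$, and so
\begin{equation}\label{gain}
C_e\leq\theta(\Lambda_e+C_e).
\end{equation}

{\bf Step 2.} Put $U=G-\Lambda_e-C_e$. Let $U'$ minimize $-(U+U')^2$ among effective exceptional real divisors, and set $G'=U+U'$. Then $G'\cdot U'=0$, and $G'$ has non-positive degree on every exceptional curve. In particular $G'\geq0$. By \eqref{gain},
\begin{equation}\label{local}
\begin{split}
G'\cdot C=-G'\cdot C_e&\leq-\theta\,G'\cdot(\Lambda_e+C_e)=\theta\,G'\cdot(G'-G)\\
&=\theta\Big(\big(G'-\tfrac12G\big)^2+\frac\delta4\Big)\leq\frac{\theta\delta}{4}.
\end{split}
\end{equation}

{\bf Step 3.} Set $M'=A-C-C_e-G'$. Then $M'\leq A$ and $M'\leq A+\Lambda_e-G$, so $M'\leq M_0$. We claim that $M'\leq M$. This holds along non-exceptional curves, with equality along the $C_i$. So the positive part $V$ of $M'-M$ is exceptional, and it is supported on $M_0-M$. By \eqref{neg}, $M\cdot V\leq0$, while $M'\cdot V=-G'\cdot V\geq0$. Thus $V^2\geq(M'-M)\cdot V\geq0$, which forces $V=0$.

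Now $M-M'$ is effective and contains no $C_i$. Hence $M'\cdot C\leq M\cdot C\leq0$. The Hodge index theorem and \eqref{local} give
$$ad-\frac{d^2}{s}\leq A\cdot C-(C+C_e)^2\leq G'\cdot C\leq\frac{\theta\delta}{4}.$$
The left hand side increases with $d$ on $[0,as/2]$, so we may replace $d$ by $\theta$. We get $a\leq\delta/4+\theta/s$, contrary to \eqref{cond}.
\end{proof}

The next proposition deals with equality in \eqref{cond}, by Reider's method \cite{Re}.

\begin{prop}\label{extremal}
Assume $s=1$. Let $A\equiv3H$ be an integral divisor. Let $G$ be an exceptional integral divisor with $G^2=-8$ and with non-positive degree on every exceptional curve. Let $R$ be an irreducible curve with $H\cdot R>0$ and $G\cdot R=0$. Then
$$H^1(T,K_T+A-G+R)=0.$$
\end{prop}
\begin{proof}
Put $M=A-G$. Since $M\cdot R>0$, the dual group $H^1(T,-M-R)$ is the kernel of $H^1(T,-M)\to H^1(R,-M|_R)$. So we must show that a non-split extension
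$$0\to\OO_T\to\cE\to\OO_T(M)\to0$$
does not split on $R$.

We have $c_1^2(\cE)=1$ and $c_2(\cE)=0$. Take $L_1,L_2,\Sigma$ as in Theorem \ref{Bog}. Then $L_1+L_2\sim M$ and $H\cdot L_1>\frac32>H\cdot L_2$. Hence $\OO(L_1)\to\OO(M)$ is non-zero. Its zero divisor $B\sim L_2$ is non-zero because the extension is non-split. Put $d=H\cdot B\in\{0,1\}$. We have
$$0=c_2(\cE)=(M-B)\cdot B+\deg\Sigma .$$
If $d=0$, then $B$ is exceptional and $(M-B)\cdot B=-G\cdot B-B^2>0$, which is impossible. So $d=1$, and then
$$(M-B)\cdot B=3-G\cdot B-B^2=-\big(B-H+\tfrac12G\big)^2 .$$
The class in parentheses is orthogonal to $H$. By the Hodge index theorem, $\Sigma=\emptyset$ and $B\equiv H-\frac12G$. Thus $\cE|_R$ is an extension of line bundles of degrees $H\cdot R$ and $2H\cdot R$. It receives no non-zero map from $\OO_R(M)$, which has degree $3H\cdot R$.
\end{proof}

\section{\bf Separation of test schemes (Part I): curves}

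Keep the setting of \ref{setup}. For a curve $C\subset X$, write $d=K\cdot C$ and let $\nu:\tilde C\to C$ be the normalization. If $E$ is a jumping divisor with $\pi(E)=C$, then $E\to C$ factors through a morphism $p:E\to\tilde C$. Thus $Q_E=\nu_*\cV$ for a locally free sheaf $\cV$ on $\tilde C$.

\subsection{Two lemmas on curves}

\begin{lem}\label{c1}
We have $H^1(\tilde C,\cV\otimes\cM)=0$ for every line bundle $\cM$ of degree greater than $(1+\lambda)d$. Consequently $H^0(\cV\otimes\nu^*N)\to(\cV\otimes\nu^*N)|_\fd$ is onto for every effective divisor $\fd$ with $\deg\fd<(m-1-\lambda)d$.
\end{lem}
\begin{proof}
By the Leray spectral sequence, the group embeds in the first cohomology of a line bundle on $E$ numerically equivalent to
$$K_E+\{\Theta_t\}|_E+\big(p^*\cM-(\pi^*K+\Theta_t)|_E\big).$$
The last term is ample, because $\deg\cM\geq(1+\lambda+\eta)d$ and $(\lambda+\eta)\pi^*K-\Theta_t$ is ample. The vanishing theorem applies.
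\end{proof}

\begin{lem}\label{c2}
Let $C\subset V(J_1)$ be a curve and let $t_0$ be the least $t$ with $C\subset V(J_t)$. Assume that the jump at $t_0$ is exceptional. Then $J_{t_0}^-/J_{t_0}$ maps isomorphically onto an ideal $\nu_*\OO_{\tilde C}(-\fc)\subset\OO_C$, where $\fc$ is effective and
$$2g(\tilde C)-2+\deg\fc\leq2d .$$
\end{lem}
\begin{proof}
The sheaf $J_{t_0}^-/J_{t_0}$ is non-zero at the generic point of $C$. So it has the form $\nu_*\cV$, and it is a torsion free $\OO_C$-module. At the generic point it is generated by $1$. Hence its natural map to $\OO_C$ is injective, and the image is an ideal stable under $\nu_*\OO_{\tilde C}$. This gives $\cV=\OO(-\fc)$. For $\cM=\omega_{\tilde C}(\fc)$ we have $H^1(\cV\otimes\cM)\neq0$, and Lemma \ref{c1} gives the inequality.
\end{proof}

\subsection{The case where $\pi(E)$ is a curve}

\begin{prop}\label{curve}
Assume that the divisor $E$ chosen at $c(Z)$ maps onto a curve $C$. If $Z$ is non-reduced, assume also that $N$ separates every test scheme $Z'\subset D$ with $c(Z')<c(Z)$. Then $N$ separates $Z$.
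\end{prop}
\begin{proof}
{\bf Case 1.} $J_c^-$ is principal at each point of the support of $\cG$. This includes the case where $Z$ is reduced.

At such a point $Q=\nu_*\cV$ is cyclic, hence isomorphic to $\OO_C$. So $C$ is smooth there and $\cV$ has rank one. Then $\cG$ is a quotient of $\cV|_\fd$ for some $\fd$ of degree at most $\ell<m-1-\lambda$. Lemma \ref{c1} gives \eqref{goal}.
\medskip

{\bf Case 2.} $Z$ is non-reduced with support $x$, and $J_c^-$ is not principal at $x$.

Now $\lambda=1$, $m\geq5$, ($\beta$) holds and $\cG=\fm_x/I_Z$. Define $\fd$ by $\fm_x\OO_{\tilde C}=\OO(-\fd)$. Its degree is $\mu=\mult_xC$, and $\cG$ is a quotient of $\cV|_\fd$. By Lemma \ref{c1} we may assume $\mu\geq3d$.

Let $t_0\leq c$ be the least $t$ with $C\subset V(J_t)$. The jump at $t_0$ is exceptional. This is our assumption if $t_0=c$, and it follows from ($\beta$) if $t_0<c$. Take $\fc$ as in Lemma \ref{c2}. Since $C$ is singular at $x$, we have at this point
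$$\nu_*\OO(-\fc)\subset\fm_{C,x}\subset\nu_*\OO(-\fd).$$
Therefore
$$3d\leq\mu\leq\deg\fc\leq2d+2-2g(\tilde C).$$
It follows that $g(\tilde C)=0$ and $\deg(\fc-\fd)\leq1$. So $\fm_{C,x}$ equals one of the two outer ideals. In either case it is an ideal of $\nu_*\OO_{\tilde C}$, hence equals $\nu_*\OO(-\fd)$ at $x$. Consequently
$$\mu=\dim\fm_{C,x}/\fm_{C,x}^2\leq3.$$
Thus $\mu=3$ and $d=1$. Moreover $C$ has the same Zariski tangent space at $x$ as $X$, so $Z\subset C$.

As $\deg(\fc-\fd)\leq1$, the curve $C$ is smooth away from $x$, and $\nu_*\OO(-\fc)$ defines a test scheme $Z'\subset C$ containing $x$. We have $\OO_X(-D)\subset J_{t_0}^-\subset I_{Z'}$, so $Z'\subset D$ and $c(Z')<c(Z)$. By assumption $N$ separates $Z'$. The sections of $N|_C$ vanishing on $Z'$ lift to $X$, by Lemma \ref{c2} and \eqref{pieces}. Hence $H^0(X,N)\to H^0(C,N|_C)$ is onto. Finally,
$$H^0(C,\fm_{C,x}\otimes N)=H^0(\bP^1,\OO(m-3))$$
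surjects onto $\fm_{C,x}/\fm_{C,x}^2\cong\OO_\fd$, because $m-3\geq2$. So $N$ separates $Z$.
\end{proof}

\section{\bf Separation of test schemes (Part II): surfaces}

In this section the jump at $c=c(Z)$ is divisorial. Write $T=E$ and $S=\pi(T)$. Then $J_c=\cJ(cD)$ and $Q=\cA/J_c$, where
$$\cA=\pi_*\OO_Y(K_{Y/X}-\rd{c\pi^*D}+T).$$
The pair $(Y,\{c\pi^*D\}+T)$ is purely log terminal. So $J_c$, $\cA$ and the formula \eqref{pieces} for $Q$ are unchanged if $Y$ is replaced by a higher log resolution. We do so freely, keeping the ideals $J_t$ already defined. In particular we assume that $\pi$ also resolves the ideals of the points of $Z$, and that $I_Z\OO_Y=\OO_Y(-W)$.

Put
$$H=\pi^*K|_T,\qquad s=H^2=K^2\cdot S,\qquad a=m-1-c\lambda .$$
The exceptional curves of Section 3 are then the curves contracted by $\pi$. Choose an integral divisor on $T$ in the class $(\pi^*(N-K)-\rd{c\pi^*D})|_T$, and subtract $\{c\pi^*D\}|_T$ from it. The resulting $\bQ$-divisor $A$ satisfies
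$$A\equiv\pi^*(N-K-cD)|_T,\qquad Q\otimes N=\pi_*\OO_T(K_T+\ru{A}),$$
and $A-aH$ is nef. Let $\Lambda$ be as in Theorem \ref{surf}.

For an integral divisor $M\leq\ru{A}$, define $Q(M)\subset Q$ by $Q(M)\otimes N=\pi_*\OO_T(K_T+M)$. Suppose that $\ru{A}-M$ is exceptional and $H^1(K_T+M)=0$. Then $Q/Q(M)$ has finite length, and $H^0(Q\otimes N)$ surjects onto $(Q/Q(M))\otimes N$. So \eqref{goal} holds if, in addition, $Q(M)$ maps to zero in $\cG$.

We say that an effective exceptional $\bQ$-divisor $G$ {\it kills} $\cG$ if $Q(M_0)$ maps to zero in $\cG$, with $M_0$ as in Theorem \ref{surf}. That theorem gives:
\begin{equation}\label{crit}
\text{if $G$ kills $\cG$ and $a>-\tfrac14G^2+\tfrac1s$, then $N$ separates $Z$.}
\end{equation}

\subsection{Local estimates}

\begin{lem}\label{s1}
Assume that $Z$ is reduced or that ($\alpha$) holds. Then $\cG$ is killed by a sum $G=\sum G_x$ over the points $x$ of its support, where $G_x$ lies over $x$. If $S$ is smooth at $x$, then $\OO_T(-G_x)=\fm_x^2\OO_T$ and $-G_x^2=4$. Otherwise $-G_x^2\leq3$.
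\end{lem}
\begin{proof}
At such a point $J_c^-$ is principal. So $Q$ is cyclic, and $\cG_x=Q/\fm_xQ$. As $Q$ is a torsion free $\pi_*\OO_T$-module, $S$ is normal at $x$. A generator $q$ of $Q$, viewed as a section of $K_T+\ru{A}$ over a neighborhood of $x$, has an exceptional zero divisor $\Omega$.

Write $\ru{A}-A=\Lambda+\Lambda'$. Over $x$ we have $K_T\equiv\Omega+\Lambda_e-\Lambda'$. So the log discrepancy of $S$ along a curve $E_j\subset T$ over $x$ is
$$a_j=1+\operatorname{coeff}_{E_j}(\Omega+\Lambda_e-\Lambda')>0,$$
and $S$ is log terminal at $x$ (see \cite[\S4.1]{KM}). If the coefficient of $G_x$ along some $E_j$ is at least $a_j$, then along this curve
$$\ru{A+\Lambda_e-G_x}\leq\ru{A}-\Omega-E_j .$$
Hence $q\notin Q(M_0)$, that is, $Q(M_0)\subset\fm_xQ$ at $x$.

If $S$ is smooth at $x$, the stated divisor has this property along the exceptional curve of the blow-up of $x$. Otherwise let $G_x$ be the pullback of $\sum a_jE_j$ from the minimal resolution. There $0<a_j\leq1$, and the $E_j$ form a tree of smooth rational curves with at most three ends. If $E_j$ meets $n_j$ other curves, adjunction gives $G_x\cdot E_j=n_j-2$. Thus $-G_x^2=\sum a_j(2-n_j)\leq3$.
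\end{proof}

For the next two lemmas, $Z$ is non-reduced with support $x$ and ($\beta$) holds. Then $S$ has coefficient one in $cD$, and we write $cD=S+\Delta$. Choose coordinates with $I_Z=(y_1,y_2,z^2)$. Let $v$ be the monomial valuation with weights $(2,2,1)$. It is the Rees valuation of $I_Z$, so it appears on $Y$. It has discrepancy $4$, and $I_Z=\{h\mid v(h)\geq2\}$. Intersecting $S$ with two general members of $I_Z$, we find
\begin{equation}\label{mult}
-(W|_T)^2=v(S).
\end{equation}

Let $\Delta_0$ be either $S$ or $cD$, and put $b(\Delta_0)=\max\{0,3-\frac12v(\Delta_0)\}$. Near $x$, consider the divisor
$$L=K_{Y/X}+T-\rd{\pi^*\Delta_0+b(\Delta_0)W}.$$
Its coefficient along $v$ is at most $-2$. Together with relative vanishing for $L-T$, this shows:
\begin{equation}\label{kill}
\pi_*\OO_Y(L)\subset I_Z,\quad\text{and}\quad \pi_*\OO_Y(L)\to\pi_*\OO_T(L)\ \text{is onto}.
\end{equation}
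Taking $\Delta_0=cD$, we see that
\begin{equation}\label{kill2}
Q(\ru{A-b(cD)W|_T})\ \text{maps to zero in }\cG .
\end{equation}

\begin{lem}\label{s2}
If $Z\subset S$, then $\cG$ is killed by a divisor $G$ with $-G^2\leq8$. If $c=1$, we can take $-G^2<8$ unless $D=S$ near $x$ and $G=2W|_T$.
\end{lem}
\begin{proof}
We have $v(S)\geq2$. For $v(S)=2,3,4,5$, the number $b(S)^2v(S)$ equals $8,\frac{27}{4},4,\frac54$ respectively, and it is zero for $v(S)\geq6$.

If $c=1$, then $\Lambda=0$. Take $G=b(D)W|_T$. The assertions follow from \eqref{mult}, \eqref{kill2} and $b(D)\leq b(S)$.

If $c<1$, take $G=b(S)W|_T$. Near $x$, the effective divisor $\pi^*\Delta|_T$ contains $\Lambda$ and is orthogonal to the exceptional curves. So it contains $\Lambda_e$. Let $h\in\cA$ be a germ whose class lies in $Q(M_0)$. Then $h|_T$ is zero or satisfies
$$\operatorname{div}(h|_T)+(K_{Y/X}+T-\pi^*S)|_T\geq\rd{\pi^*\Delta|_T-\Lambda_e+G}\geq\rd{G}.$$
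By \eqref{kill} with $\Delta_0=S$, the function $h$ agrees on $S$ with an element of $I_Z$. As $Z\subset S$, we get $h\in I_Z$.
\end{proof}

\begin{lem}\label{s3}
If $Z\not\subset S$, then $N$ separates $Z$.
\end{lem}
\begin{proof}
Here $v(S)=1$, so $S$ is smooth at $x$ and $I_Z\OO_S=\fm_{S,x}$. Near $x$ we have $\OO(-S)\cdot\cJ(\Delta)=J_c\subset I_Z$. Hence $(X,\Delta)$ is not klt at $x$.
\medskip

{\bf Case 1.} $v(\Delta)\leq1$.

An effective $\bQ$-divisor of multiplicity at most one at a smooth point, with all coefficients less than one, is klt there. (Restrict to a general surface, and use \cite[Theorem 4.5]{KM} and inversion of adjunction.) So $\Delta$ is a smooth reduced divisor near $x$. Then $\Lambda_e$ vanishes over $x$ and $b(cD)=2$. By \eqref{kill2}, $G=2W|_T$ kills $\cG$. Since $-G^2=4$ and $a\geq3$, \eqref{crit} applies.
\medskip

{\bf Case 2.} $v(\Delta)>1$.

We first show that $2H-W|_T$ is nef. It suffices to prove $\mu\leq2d$ for each curve $C\subset S$ through $x$, where $\mu=\mult_xC$ and $d=K\cdot C$. This will follow from
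\begin{equation}\label{genus}
\mu(\mu-1)\leq d^2+2d+2 .
\end{equation}
If $C\subset V(J_c^-)$, Lemma \ref{c2} applies by ($\beta$). The conductor of a plane curve singularity of multiplicity $\mu$ has degree at least $\mu(\mu-1)$. Hence $\mu(\mu-1)\leq\deg\fc\leq2d+2$.

If $C\not\subset V(J_c^-)$, then at the generic point of $C$ the module $J_c^-/J_c$ is cyclic, hence equal to its summand $Q$. So $\cA=\OO_X$ there, and $(X,cD)$ is purely log terminal there. On the normalization $S^\nu$ write $(K+cD)|_{S^\nu}=K_{S^\nu}+\Xi$. The different $\Xi$ is effective (\cite[\S16]{Ko92}), and its coefficient $\gamma$ along $C$ is less than one. Using Mumford's intersection numbers and the Hodge index theorem, we get
$$\mu(\mu-1)-2\leq(K_{S^\nu}+C)\cdot C\leq2d+(1-\gamma)C^2\leq2d+d^2 .$$
The first inequality is adjunction on the minimal resolution of $S^\nu$. This proves \eqref{genus}.

Since $D$ is integral and $1/c$ is an integer, $v(\Delta)>1$ implies $v(\Delta)\geq1+c$. So $b=b(cD)$ satisfies $2b\leq4-c\leq a$. The divisor
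$$A-bW|_T=(A-aH)+(a-2b)H+b(2H-W|_T)$$
is nef. It is big because $(2H-W|_T)^2=4s-1>0$. Hence $M=\ru{A-bW|_T}$ has $H^1(K_T+M)=0$, and \eqref{kill2} gives \eqref{goal}.
\end{proof}

\subsection{The case of an admissible divisor}

\begin{prop}\label{surface}
In the situation of Theorem \ref{key}, with $N$ base point free if $\ell=2$, assume that the jump at $c(Z)$ is divisorial. Then $N$ separates $Z$.
\end{prop}
\begin{proof}
By Lemmas \ref{s1}, \ref{s2} and \ref{s3}, we may assume that $\cG$ is killed by a divisor $G$ with $-G^2\leq4\ell$. We have $a\geq\ell+2-c$. So \eqref{crit} applies unless
$$m=\ell+3,\qquad c=1,\qquad s=1,\qquad G^2=-4\ell .$$
Assume these equalities. We claim that $X$ is smooth along $Z$, that $D=S$ near $Z$, and that $G=2W|_T$. For non-reduced $Z$, case ($\alpha$) is excluded by Lemma \ref{s1}, and the claim is contained in Lemma \ref{s2}. For reduced $Z$, Lemma \ref{s1} shows that $\cG=\OO_Z$ and that $S$ is smooth along $Z$. The ideal $\cA\subset\OO_X(S-D)$ is then trivial along $Z$. So the Cartier divisor $D$ equals $S$ near $Z$, and the claim follows.

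If $\ell=1$, Theorem \ref{Kaw} applies to $N-K$, since $N-4K$ is nef and $(3K)^3\geq54$.

Let $\ell=2$. Then $A$ is integral and $A\equiv3H$. As $D$ has a reduced component, $D\equiv K$. Since $K^2\cdot D=K^3\geq2>s$, the divisor $D'=D-S$ is non-zero. The restriction of $D$ to a general hyperplane section is ample, hence connected. So $S\cap D'$ contains a curve $\Gamma$.

Canonical singularities are Du Val in codimension two, so some multiple $jS$ is Cartier at the generic point of $\Gamma$. For $l\gg0$, a general $B\in|lK-jS|$ avoids $Z$ and does not contain $\Gamma$. We may assume that $\pi$ is a log resolution of $(X,D+B)$. Put
$$P=\pi^*\big(D-S-\tfrac1jB\big),\qquad R'=\ru{\epsilon P}\quad(0<\epsilon\ll1).$$
Then $R'$ is the reduced sum of the components with positive coefficient in $P$. We have $R'\leq\pi^*D-T$, and $R'$ is disjoint from $\pi^{-1}(Z)$. Over the generic point of $\Gamma$ we have $P=\pi^*D'$. So $R'|_T$ contains a curve $R$ dominating $\Gamma$.

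The divisor $\pi^*(N-K-D)+\epsilon P$ is numerically a positive multiple of $\pi^*K$. By the vanishing theorem, the map
$$H^0(Y,K_Y+\pi^*(N-K-D)+R'+T)\longrightarrow H^0(T,K_T+A+R'|_T)$$
is onto. Its source consists of sections of $N$ which lie in $\cA\otimes N$ near $Z$. Its target contains $H^0(T,K_T+A+R)$. By Proposition \ref{extremal}, this last space surjects onto $(Q/Q(A-G))\otimes N$, hence onto $\cG\otimes N$. So the image of $H^0(X,N)$ in $N|_Z$ contains $\cG\otimes N$, and $N$ separates $Z$.
\end{proof}

\section{\bf Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{key}]
As $D$ is Cartier, $\cJ(D)=\OO_X(-D)\subset I_Z$. Case (1) follows from Propositions \ref{curve} and \ref{surface}. By Lemma \ref{cover}, it implies:
\begin{equation}\label{free}
\text{every line bundle $N$ with $N-4K$ nef is base point free.}
\end{equation}
So the set up of \ref{setup} applies in case (2). Suppose that $N$ fails to separate some test scheme in $D$. There are only finitely many jumps, so we can choose such a scheme $Z$ with $c(Z)$ minimal. It has length two by \eqref{free}. Propositions \ref{curve} and \ref{surface} give a contradiction.
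\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $N\equiv mK$ with $m\geq5$. By \eqref{free}, $|N|$ defines a finite morphism. It suffices to show that $N$ separates every test scheme $Z$ of length two. Choose $x\in Z$ and an admissible divisor $D$ through $x$. If $Z\subset D$, apply Theorem \ref{key}. Otherwise the equation of $D$ generates the ideal of $x$ in $\OO_Z$. By \eqref{free}, $N-D$ has a section vanishing nowhere on $Z$. Its product with the equation of $D$ vanishes at $x$ but not on $Z$. As $N$ is free at $x$, it separates $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the base point free theorem, there is a birational morphism $\rho:V\to X$ onto a Gorenstein canonical 3-fold with $K_V=\rho^*K_X$. It has connected fibers, it contracts exactly the curves of canonical degree zero, and $\varphi_{m,V}=\varphi_{m,X}\circ\rho$. Now apply Theorem \ref{main1}.
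\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $Z$ consist of $\ell\in\{1,2\}$ distinct points and assume $K^3>216\ell$. Put $m=\ell+2$ and $N=mK$. Choose a rational $\lambda<\frac12$ with $\lambda^3K^3>27\ell$. For a fixed large and divisible $k$, and any $\ell$ smooth points, some member of $|k\lambda K|$ has multiplicity at least $3k$ at each of them. Let these points tend to those of $Z$. By semicontinuity of log canonical thresholds (see \cite[\S7]{Ko97}), we obtain an effective $D\sim_\bQ\lambda K$ with $\cJ(D)\subset I_Z$. In view of \eqref{free}, the set up of \ref{setup} applies.

Suppose that $N$ does not separate $Z$. By Proposition \ref{curve}, the jump at $c(Z)$ is divisorial. Let $r\leq\ell$ be the number of points in the support of $\cG$; they all lie on $S$. Lemma \ref{s1} and \eqref{crit} give
$$\ell+\tfrac12<a\leq r+\frac1s .$$
Hence $s=1$ and $r=\ell$. So $Z\subset S$ and $K^2\cdot S=1$.
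\end{proof}

\end{document}
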